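\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{case}{Case}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\medskip}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\mcg{{\mathcal M}}
\newcommand\D{{\mathcal D}}

\title{A short proof of Jang's characterization of links with infinitely many 3-bridge spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jang determined the prime, unsplittable links that have infinitely many isotopy classes of 3-bridge spheres. We give a short proof of both directions of this theorem by studying one essential torus in the link exterior, and we correct the congruence in its statement.
\end{abstract}

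\section{Introduction}\label{intro}

A tangle in a 3-ball is {\it trivial} if its strings are simultaneously parallel into the boundary. A 2-sphere transverse to a link $L\subset S^3$ is an {\it $n$-bridge sphere} of $L$ if it has a trivial $n$-string tangle on each side. A {\it pairwise isotopy} is an ambient isotopy of $S^3$ that preserves $L$ at all times, and two bridge spheres are {\it isotopic} if a pairwise isotopy carries one to the other. A link other than the trivial knot is {\it prime} if every sphere meeting it transversely in two points bounds a ball that meets it in an unknotted arc.

Bridge spheres of the trivial knot and of 2-bridge knots were classified by Otal \cite{Ota1,Ota2}; see also \cite{ST}. Jang \cite{Jan} found links with infinitely many 3-bridge spheres, and then characterized such links in \cite{Jan4}. We give a new proof of this characterization.

\begin{theorem}\label{thm-main}
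A prime, unsplittable link $L$ in $S^3$ has infinitely many isotopy classes of 3-bridge spheres if and only if it is equivalent to a link $L(q/2p;\beta_1/\alpha_1,\beta_2/\alpha_2)$ with
\begin{equation}\label{cond}
q\not\equiv\pm1\pmod{2p}\qquad\mbox{and}\qquad\max\{|\alpha_1|,|\alpha_2|\}>1.
\end{equation}
\end{theorem}

Equivalence means orientation-preserving homeomorphism of pairs, and the links are constructed as follows. Let $K_1\cup K_2$ be the 2-bridge link of type $(2p,q)$, where $p\geq1$, and let $S$ be a 2-bridge sphere of it, bounding balls $B_+$ and $B_-$. Let $V$ be a regular neighborhood of $K_1$ that meets $S$ in two meridian disks $P_1,P_2$. Put
$$W_\pm=V\cap B_\pm,\qquad T=\partial V,\qquad V'={\rm cl}(S^3\setminus V).$$
We obtain $L(q/2p;\beta_1/\alpha_1,\beta_2/\alpha_2)$ by replacing $K_1$ with a link that meets each $P_i$ in two points and meets $W_+$ and $W_-$ in rational tangles of slopes $\beta_1/\alpha_1$ and $\beta_2/\alpha_2$. Here $\partial P_i$ has slope $1/0$, and the tangles are joined without twisting relative to the preferred longitude. Twisting only changes $\beta_i$ by a multiple of $\alpha_i$, so every way of inserting two rational tangles gives a link of this family.

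If some $\alpha_i$ is $0$, then a meridian disk of $V$ misses the link, which is therefore split. If $|\alpha_i|=1$, then the corresponding tangle is a braid running from $P_1$ to $P_2$. A disk separating the two strings of $K_1\cup K_2$ in $B_\pm$ cuts the new tangle into a rational tangle and an unknotted arc. Hence $S$ is a 3-bridge sphere of the new link, which we call the {\it standard sphere}.

\begin{remark}\label{rmk-main}
{\rm
In \cite[Theorem 1.1]{Jan4} the congruence is printed as $q\not\equiv1\pmod p$. Up to mirror image we may normalize $0<q\leq p$, and the printed condition is then the same as ours. Without such a normalization the printed statement is false (Remark \ref{rmk-example}).

Note also that (\ref{cond}) allows $q\equiv p\pm1\pmod{2p}$ for even $p\geq4$; for instance, $K_1\cup K_2$ may be the Whitehead link. The resulting links fall under the condition (M3-2-1) of \cite{Jan4}, for which finiteness is asserted in Case 2.5 there. On this point our conclusion differs from that of \cite{Jan4}. These links are treated in the last part of the proof of Lemma \ref{lem-out}.
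}
\end{remark}

The proof in \cite{Jan4} runs through Kobayashi's classification \cite{Kob} of toroidal genus-2 manifolds and computes mapping class groups case by case. It also uses the orbifold theorem, the classification in \cite{Jan3} and a separate argument for torus links, and it refers to \cite{Jan} for the ``if'' part. We need none of these. Like Jang, we rely on the solution of the Waldhausen conjecture by Johannson and Li and on the Birman--Hilden correspondence. The new step is to apply them first, together with Johannson's theorem on Dehn twists. This reduces the problem to deciding when a twist along one torus moves one bridge sphere, and the relative position of the torus and the sphere can be found by elementary means.

Several tools are borrowed. Section \ref{sec-torus} uses the sweep-out method of Rubinstein and Scharlemann \cite{RS}. Its lemmas are close to those of Ozawa \cite[Section 2]{Oza} on surfaces in 3-bridge link complements, and to Kobayashi's study \cite{Kob} of annuli in handlebodies. Producing splittings by twisting along a torus goes back to Sakuma (see \cite{MS}), and is due to Jang \cite{Jan} for bridge spheres. Section \ref{sec-twist} uses the commutator invariant of genus-2 splittings (see \cite{BCZ,Jan3}), which we compute in the $\pi$-orbifold group of \cite{BZ}.

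\section{Heegaard splittings of double branched coverings}\label{sec-hs}

We recall two known results. The first is the Waldhausen conjecture.

\begin{theorem}[Johannson, Li]\label{thm-wald}
A closed, orientable, irreducible 3-manifold has only finitely many Heegaard surfaces of each genus up to homeomorphism.
\end{theorem}

For Haken manifolds this is \cite[Theorem 4]{Joh2}, which gives finiteness modulo twists along essential tori; see also \cite{Joh3} and \cite[Theorem 8.1]{CGK}. The other manifolds are atoroidal and are covered by \cite[Theorem 1.1]{Li}.

Let $M$ be the double covering of $S^3$ branched along $L$. The preimage of a 3-bridge sphere of $L$ is a genus-2 Heegaard surface of $M$.

\begin{theorem}[Birman--Hilden {\cite[Theorem 8]{BH}}]\label{thm-bh}
Let $S$ and $S'$ be 3-bridge spheres of $L$. If a self-homeomorphism of $M$ carries the preimage of $S$ to that of $S'$, then a self-homeomorphism of $(S^3,L)$ carries $S$ to $S'$.
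\end{theorem}

If $L$ is prime and unsplittable, then $M$ is irreducible \cite{KT}. The two theorems thus give the following fact, which appears in \cite{Jan4} as a consequence of the main theorem.

\begin{proposition}\label{prop-orbits}
A prime, unsplittable link $L$ has only finitely many 3-bridge spheres up to self-homeomorphisms of $(S^3,L)$.
\end{proposition}

\section{Mapping class groups of links}\label{sec-mcg}

Let $\mcg(L)$ be the group of pairwise isotopy classes of self-homeomorphisms of $(S^3,L)$. A torus $T$ in the exterior $E(L)$ is {\it essential} if it is incompressible and not boundary-parallel. Identify a collar of $T$ with $\R^2/\Z^2\times[0,1]$. The {\it Dehn twist} $D_\gamma$ in the direction $\gamma\in H_1(T)=\Z^2$ is given by $(x,t)\mapsto(x+t\gamma,t)$ on the collar and by the identity elsewhere. Let $\D\subset\mcg(L)$ be the subgroup generated by all Dehn twists along all essential tori.

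\begin{theorem}[Johannson {\cite[Corollary 27.6]{Joh}}]\label{thm-joh}
Let $X$ be a Haken 3-manifold with a complete and useful boundary pattern. The Dehn twists along incompressible tori and admissible incompressible annuli generate a subgroup of finite index in the admissible mapping class group of $X$.
\end{theorem}

\begin{proposition}\label{prop-index}
If $L$ is prime and unsplittable, then $\D$ has finite index in $\mcg(L)$.
\end{proposition}

\begin{proof}
Divide each torus of $\partial E(L)$ into four meridional annuli. This boundary pattern is complete, and it is useful because $\partial E(L)$ is incompressible. Admissible homeomorphisms are those which respect these annuli, and extending them over the neighborhood of $L$ maps the admissible mapping class group onto $\mcg(L)$. So it suffices to check that the twists in Theorem \ref{thm-joh} map into $\D$.

A twist along a boundary-parallel torus is undone by rotating the neighborhood of a component of $L$. An admissible incompressible annulus has meridional boundary, so it extends to a sphere meeting $L$ in two points. This sphere bounds a ball containing an unknotted arc, and the twist is undone by rotating the ball about the arc.
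\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

We use two propositions, proved in Sections \ref{sec-torus} and \ref{sec-twist} respectively.

\begin{proposition}\label{prop-torus}
Let $S$ be a 3-bridge sphere of a prime, unsplittable link $L$, and let $T$ be an essential torus in $E(L)$. After an isotopy of $T$, we can describe $L$ as $L(q/2p;\beta_1/\alpha_1,\beta_2/\alpha_2)$ so that $T=\partial V$ and $S$ is the standard sphere.
\end{proposition}

\begin{proposition}\label{prop-twist}
Suppose that $L(q/2p;\beta_1/\alpha_1,\beta_2/\alpha_2)$ is unsplittable and satisfies {\rm(\ref{cond})}. Let $S$ be its standard sphere and $l$ a longitude of $V$. Then the 3-bridge spheres $D_l^n(S)$, $n\in\Z$, are mutually non-isotopic.
\end{proposition}

Proposition \ref{prop-twist} gives the ``if'' part. Conversely, suppose that $L$ has infinitely many isotopy classes of 3-bridge spheres. The group $\mcg(L)$ acts on these classes with finitely many orbits, by Proposition \ref{prop-orbits}. By Proposition \ref{prop-index}, the subgroup $\D$ cannot act trivially. Hence some Dehn twist along an essential torus $T$ changes the isotopy class of some 3-bridge sphere $S$.

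Apply Proposition \ref{prop-torus} to $S$ and $T$. We show that the resulting parameters satisfy (\ref{cond}). Since $S\cap T$ consists of two meridians of $V$, the twist $D_m$ in the meridional direction $m$ preserves $S$. Therefore, for every longitude $l$ of $V$,
\begin{equation}\label{moves}
D_l(S)\mbox{ is not isotopic to }S,
\end{equation}
because $D_m$ and $D_l$ generate all twists along $T$. If (\ref{cond}) fails, one of the following cases occurs.

\begin{case}\label{case-1}
$q\equiv\pm1\pmod{2p}$.
\end{case}

Here $K_1\cup K_2$ is a $(2,\pm2p)$-torus link, so $K_2$ is parallel in the solid torus $V'$ to a longitude $l$ of $V$. Thus $K_2$ is an orbit of a circle action on $V'$ whose orbits on $T$ are parallel to $l$. Rotate $V'$ once by this action, damping the rotation across a collar of $T$ in $V$. This is a pairwise isotopy from the identity to $D_l^{\pm1}$, contrary to (\ref{moves}).

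\begin{case}\label{case-2}
$|\alpha_1|=|\alpha_2|=1$.
\end{case}

Here $L\cap V$ is a closed braid. Choose coordinates $(z,\theta)\in D^2\times\R/\Z$ on $V$ so that $S\cap V=D^2\times\{0,1/2\}$ and $L\cap V$ lies in $\{|z|<1/2\}$, transverse to the disks $D^2\times\{\theta\}$. Let $\rho$ be a smooth function equal to $1$ on $[0,1/2]$ and to $0$ near $1$. The map $(z,\theta)\mapsto(z,\theta+\rho(|z|))$ is a longitudinal twist $D_l$. Take a vector field on $V$ that is tangent to $L$, has $\theta$-component $\rho(|z|)$, and has no other component where $|z|\geq1/2$. Its flow is a pairwise isotopy whose time-one map carries $S$ to $D_l(S)$, again contrary to (\ref{moves}).

Hence (\ref{cond}) holds, and Theorem \ref{thm-main} follows. \hfill$\square$

\begin{remark}\label{rmk-example}
{\rm
The link $L(7/8;1/2,0/1)$ satisfies the conditions printed in \cite{Jan4}. Its exterior is the union, along $T$, of the exteriors of the Whitehead link and of a $(2,8)$-torus link. So it is prime and unsplittable, and $T$ is its only essential torus. Since $K_2$ winds four times around $V'$, the solid torus given by Proposition \ref{prop-torus} is always $V$. Case \ref{case-1} then shows that $\D$ fixes every class of 3-bridge spheres, so there are only finitely many classes.
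}
\end{remark}

\section{Proof of Proposition \ref{prop-torus}}\label{sec-torus}

Let $B_+$ and $B_-$ be the balls bounded by $S$, and call the six points of $S\cap L$ {\it punctures}. A {\it compressing disk} is a disk properly embedded in $B_+\setminus L$ or $B_-\setminus L$ whose boundary bounds no disk in $S\setminus L$. It separates one string from the other two. We use two standard facts. First, cutting a trivial tangle along a disk disjoint from its strings gives trivial tangles, and conversely. Second, the exterior of a trivial tangle is a handlebody, so it cannot contain $T$.

\begin{lemma}\label{lem-si}
Any two compressing disks $\Delta_+\subset B_+$ and $\Delta_-\subset B_-$ intersect.
\end{lemma}

\begin{proof}
Suppose that they are disjoint. Let $C_\pm$ be the ball containing one string that $\Delta_\pm$ cuts off from $B_\pm$. The twice-punctured disks $C_\pm\cap S$ are nested or disjoint. If they are nested, the two strings form a component of $L$ that is split from the rest, a contradiction.

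If they are disjoint, the balls
$${\rm cl}(B_+\setminus C_+)\cup C_-\qquad\mbox{and}\qquad Y={\rm cl}(B_-\setminus C_-)\cup C_+$$
have a common boundary, which meets $L$ in two points. By primeness and symmetry, we may assume that $L\cap Y$ is an unknotted arc. Then $C_-\cup_{\Delta_-}Y$ and its complement ${\rm cl}(B_+\setminus C_+)$ both carry trivial 2-string tangles. So $L$ has a 2-bridge sphere, and it is hyperbolic or a $(2,n)$-torus link \cite{Men}. In neither case does $E(L)$ contain an essential torus.
\end{proof}

\begin{lemma}\label{lem-level}
We can isotope $T$ so that every loop of $T\cap S$ is essential in $T$.
\end{lemma}

\begin{proof}
Choose a tripod $\Gamma_\pm\subset B_\pm$ with one end on each string, so that the complement of $\Gamma_+\cup\Gamma_-$ in $(S^3,L)$ is a product $(S,S\cap L)\times(-1,1)$. Denote its level spheres by $S_t$. Make $T$ transverse to the tripods, and arrange that the height $t$ is a Morse function on the rest of $T$ with distinct critical values.

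Call a regular value $t$ {\it upper} (resp.\ {\it lower}) if some loop of $T\cap S_t$ bounds a compressing disk above (resp.\ below) $S_t$. Since $T$ lies in neither tangle exterior, it meets both tripods. Thus values near $1$ are upper and values near $-1$ are lower. The labels are constant between consecutive critical values. The loops just above and just below a critical value can be isotoped to be disjoint in $S\setminus L$. By Lemma \ref{lem-si}, no interval of regular values has both labels, and adjacent intervals do not have opposite labels. Hence some regular value has no label, and we may take $S$ to be that level.

We claim that a loop of $T\cap S$ that bounds a disk in $T$ also bounds a disk in $S\setminus L$. Otherwise, take a counterexample $\gamma$ that is innermost in $T$. All loops in the interior of its disk bound disks in $S\setminus L$, so they can be removed by disk surgery. Then $\gamma$ bounds a compressing disk, which gives $S$ a label. This proves the claim. As $T$ is incompressible and $E(L)$ is irreducible, innermost disk isotopies now remove all loops that are inessential in $T$.
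\end{proof}

Among the positions given by Lemma \ref{lem-level}, choose one that minimizes the number of loops of $T\cap S$. This number is positive, and $S$ cuts $T$ into incompressible annuli.

\begin{lemma}\label{lem-two}
Each loop of $T\cap S$ has at least two punctures on each side in $S$.
\end{lemma}

\begin{proof}
No loop bounds an unpunctured disk in $S$, since $T$ is incompressible. Suppose that some loop bounds a once-punctured disk $\Delta\subset S$, and take it innermost. Let $X$ be the side of $T$ in $S^3$ that contains $\Delta$, and let $Y$ be the other side. Surgery on $T$ along $\Delta$ gives a sphere meeting $L$ in two points and bounding the balls ${\rm cl}(X\setminus N(\Delta))$ and $Y\cup N(\Delta)$. One of them meets $L$ in an unknotted arc. If it is the first, then $X$ is a solid torus with core $L\cap X$, and $T$ is boundary-parallel. If it is the second, then $Y$ is a solid torus disjoint from $L$, and $T$ is compressible. Both are impossible.
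\end{proof}

Let $A$ be a component of $T\cap B$, where $B=B_+$ or $B_-$. Its boundary cuts $S$ into two disks $P_1,P_2$ and an annulus $R$. Let $W_A$ be the ball in $B$ bounded by $A\cup P_1\cup P_2$, and put $U_A={\rm cl}(B\setminus W_A)$. We regard $W_A$ as a 1-handle with ends $P_1$ and $P_2$, and denote its core by $k_A$.

\begin{lemma}\label{lem-annulus}
Each of $P_1$, $P_2$ and $R$ contains two punctures. The tangle $(W_A,L\cap W_A)$ is rational, and $(B,k_A\cup(L\cap U_A))$ is a trivial 2-string tangle.
\end{lemma}

\begin{proof}
Take disjoint disks of parallelism for the three strings of $L\cap B$, meeting $A$ minimally. They do meet $A$, since their complement in $B$ is simply connected. By the usual disk surgeries, the intersection consists of arcs that are essential in $A$. An outermost arc in one of the disks cuts off a boundary-compressing disk $\Delta\subset B\setminus L$ for $A$. The arc $\Delta\cap S$ joins the two loops of $\partial A$, so it lies in $R$, and $\Delta\subset U_A$.

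Boundary-compressing $A$ along $\Delta$ gives a disk disjoint from $L$. This disk cuts $B$ into the two balls
$$W'=W_A\cup N(\Delta)\qquad\mbox{and}\qquad U'={\rm cl}(U_A\setminus N(\Delta)),$$
each carrying a trivial tangle. By Lemma \ref{lem-two}, $W'$ contains at least two strings. If it contained all three, then $U_A$ would be a solid torus disjoint from $L$ across which $A$ is parallel to $R$. Pushing $U_A$ through $S$ would contradict minimality.

So $W'$ contains two strings and $U'$ contains one, and the count of punctures follows from Lemma \ref{lem-two}. The tangle in $W_A$ is homeomorphic to the one in $W'$, so it is rational. Finally, $\Delta$ extends to a disk of parallelism for $k_A$ in $W'$, and the string in $U'$ is unknotted. This proves the last assertion.
\end{proof}

We now show that $T\cap S$ has only two loops. Let $A$ and $A'$ be distinct annuli of $T\cap B$. The balls $W_A$ and $W_{A'}$ intersect, since each contains two of the three strings. The regions $U_A$ and $U_{A'}$ intersect as well. Otherwise the annulus $U_{A'}\cap S$ would lie in one disk of $W_A\cap S$, and one disk of $W_{A'}\cap S$ would contain four punctures. Since $A$ and $A'$ are disjoint, it follows that $W_A$ and $W_{A'}$ are nested.

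If $W_A\subset W_{A'}$, then by counting punctures, each disk of $W_{A'}\cap S$ contains one disk of $W_A\cap S$. Hence $S$ cut along $T\cap S$ has exactly two disk components, and they are the ends of the smallest ball $W_A$ in $B$. This holds for both $B=B_+$ and $B=B_-$. So the innermost annuli $A_+\subset B_+$ and $A_-\subset B_-$ have the same boundary, and $T=A_+\cup A_-$ because $T$ is connected.

Let $V$ be the solid torus $W_{A_+}\cup W_{A_-}$, with core $K_1=k_{A_+}\cup k_{A_-}$. The two strings of $L$ outside $V$ form a component $K_2$. By Lemma \ref{lem-annulus}, $S$ is a 2-bridge sphere of $K_1\cup K_2$, and $L$ arises by replacing the two arcs of $K_1$ with rational tangles. The link $K_1\cup K_2$ is not split, since $L$ is not, so it has type $(2p,q)$ with $p\geq1$. This proves Proposition \ref{prop-torus}. \hfill$\square$

\section{Proof of Proposition \ref{prop-twist}}\label{sec-twist}

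Put $L=L(q/2p;\beta_1/\alpha_1,\beta_2/\alpha_2)$. We have $\alpha_1\alpha_2\neq0$ because $L$ is unsplittable, and by symmetry we may assume $|\alpha_1|>1$. For a submanifold $X\subset S^3$, let $O(X)$ be the quotient of $\pi_1(X\setminus L)$ by the squares of the meridians of $L\cap X$. Take a base point on $T\cap B_+$, and write $H=\pi_1(T)=\langle m,l\rangle$, where $m$ is the meridian of $V$.

The group $O(W_+)=\langle x_1,x_2\mid x_1^2,x_2^2\rangle$ is infinite dihedral, where $x_1,x_2$ are meridians of the two strings. The element $a=x_1x_2$ generates the fundamental group of the double branched covering of $W_+$, which is a solid torus. By the definition of the slope, $m=a^{\pm\alpha_1}$.

The exterior of $K_1\cup K_2$ in $B_+$ has free fundamental group, with a basis consisting of $m$ and a meridian $b$ of $K_2$. Hence $m$ and $b$ generate $O(V')$, and van Kampen's theorem gives
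$$O(B_+)=\langle x_1,x_2,b\mid x_1^2,x_2^2,b^2\rangle.$$

\begin{lemma}\label{lem-in}
The group $H$ injects into $O(V)$, and $a\notin H$. If $ha=ah'$ with $h,h'\in H$, then $h,h'\in\langle m\rangle$.
\end{lemma}

\begin{proof}
Each $O(P_i)$ is infinite dihedral, with rotation subgroup generated by $m$. As $\alpha_1\alpha_2\neq0$, the element $m$ has infinite order in $O(W_\pm)$, so $O(P_i)$ injects into $O(W_\pm)$. Thus $O(V)$ is the fundamental group of a graph of groups whose graph is a circle, with vertices $W_+,W_-$ and edges $P_1,P_2$.

In the Bass--Serre tree, $H$ preserves a line $\Lambda$ covering this circle. The element $m$ fixes $\Lambda$ pointwise and $l$ translates it, so $H$ injects. The element $a$ fixes the vertex $v\in\Lambda$ corresponding to $W_+$. It fixes neither edge of $\Lambda$ at $v$, because it has infinite order and $a\notin\langle a^{\alpha_1}\rangle=\langle m\rangle$. Nor can it exchange these two edges, since they lie in different orbits. Hence $a\Lambda\neq\Lambda$, and in particular $a\notin H$.

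Every element of $H\setminus\langle m\rangle$ is a translation with axis $\Lambda$. If one of the conjugate elements $h'$ and $h=ah'a^{-1}$ lay outside $\langle m\rangle$, then both would, and $a\Lambda=\Lambda$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-out}
The group $H$ injects into $O(V')$, and no nontrivial element of $H$ is central in $O(V')$.
\end{lemma}

\begin{proof}
The double covering of $S^3$ branched along the trivial knot $K_2$ is again $S^3$. The preimage $K$ of $K_1$ is the 2-bridge link of type $(p,q)$: the covering unwraps the four-punctured bridge sphere in one direction, which changes the slope $q/2p$ to $q/p$. Thus $N=\pi_1(E(K))$ is a subgroup of index two in $O(V')$, namely the kernel of the linking number with $K_2$ modulo $2$. By (\ref{cond}) we have $p\geq4$, so $\partial E(K)$ is incompressible and $H$ injects.

Suppose that $1\neq z\in H$ is central. Then $z^2$ is a nontrivial central element of $N$, so $K$ is not hyperbolic. By \cite{Men}, $K$ is a $(2,\pm p)$-torus link and $q\equiv\pm1\pmod p$. In particular, the center of $N$ is infinite cyclic. Since $q$ is odd and $q\not\equiv\pm1\pmod{2p}$, the number $p$ is even and $q\equiv p\pm1\pmod{2p}$. After taking a mirror image, we may assume $q=p+1$.

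The standard presentation of a 2-bridge link group (see \cite[Chapter 12]{BuZ}) gives
$$O(V')=\langle x,y\mid y^2,\ xw=wx\rangle,\qquad w=y^{\varepsilon_1}x^{\varepsilon_2}\cdots x^{\varepsilon_{2p-2}}y^{\varepsilon_{2p-1}},$$
where $\varepsilon_i=(-1)^{\lfloor iq/2p\rfloor}$. Here $x$ and $y$ are meridians of $K_1$ and $K_2$, and $w$ is a longitude of $K_1$. For $q=p+1$ we have $\varepsilon_{2i}=(-1)^i$ when $0<i<p$. Hence
$$f:=wx=(yx^{-1}yx)^{p/2},\qquad yfy=f^{-1}.$$
The element $f\in N$ is nontrivial because $H$ injects. It commutes with $x$, and therefore also with $yxy$. These two elements generate $N$, so $f$ is central in $N$. Since $y$ inverts $f$, it inverts the whole infinite cyclic center of $N$. But $y$ commutes with $z^2$, a contradiction.
\end{proof}

By the two lemmas, $O(S^3)=O(V)*_HO(V')$. We have $a\notin H$, and also $b\notin H$ because $b$ has order two. The twist $D_l^n$ acts as the identity on $O(V)$ and, for a suitable orientation of $l$, as conjugation by $l^n$ on $O(V')$.

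The words of even length in $x_1,x_2,b$ form a subgroup of $O(B_+)$ that is free on $x_1x_2$ and $bx_1$. The commutator of this basis is
$$c=[x_1x_2,bx_1]=(ab)^2.$$
A self-homeomorphism of $(B_+,L\cap B_+)$ sends meridians to meridians, so it preserves this subgroup. By Nielsen's theorem \cite[Theorem 3.9]{MKS}, an automorphism of a free group of rank two sends the commutator of a basis to a conjugate of itself or of its inverse. Consequently, the fourth power of any self-homeomorphism of $(S^3,L)$ preserving $S$ preserves the conjugacy class of $c$ in $O(S^3)$.

Suppose now that two of the spheres $D_l^i(S)$ are isotopic. Then a nontrivial power of $D_l$ is pairwise isotopic to a homeomorphism preserving $S$. So for some $n\neq0$ the elements
$$abab\qquad\mbox{and}\qquad ab_nab_n,\qquad\mbox{where }b_n=l^nbl^{-n},$$
are conjugate. Both words are cyclically reduced in the amalgamated product, so they differ by a cyclic permutation followed by conjugation by an element of $H$ \cite[Theorem IV.2.8]{LS}. Both begin in the factor $O(V)$, and hence $h\,abab\,h^{-1}=ab_nab_n$ for some $h\in H$. Comparing the two reduced words letter by letter, we find $h_1,h_2,h_3\in H$ with
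$$ha=ah_1,\qquad h_1b=b_nh_2,\qquad h_2a=ah_3.$$

By Lemma \ref{lem-in}, the first and third equations give $h_1,h_2\in\langle m\rangle$. Put $u=l^{-n}h_1$ and $u'=l^{-n}h_2$. The second equation says that $bub=u'$. Since $b^2=1$, also $bu'b=u$. Hence $b$ commutes with the nontrivial element $uu'=l^{-2n}h_1h_2$ of $H$. So does $m$, and therefore $uu'$ is central in $O(V')$. This contradicts Lemma \ref{lem-out} and proves Proposition \ref{prop-twist}. \hfill$\square$

\end{document}
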